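# A short proof that false discovery rate procedures are asymptotically Bayes optimal under sparsity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frommlet, Chakrabarti, Murawska and Bogdan proved that the Benjamini–Hochberg procedure and its step-down version asymptotically attain the Bayes risk in a sparse normal mixture with a general effect distribution. We give a short, self-contained proof consisting of a recursion, a union bound and a density estimate. It treats all sparsity levels at once and removes two growth hypotheses. As a by-product, we reprove their results on modified BIC and prove their conjecture for unknown variance.

## 1. The theorem

### Setting

We use the model of [1], rescaled so that the noise variance and the cost of a missed signal both equal 1. Let $\nu$ be a fixed probability measure on $\mathbb R$ with $\nu\{0\}=0$. The effects $\mu_1,\dots,\mu_m$ are independent. Each equals $0$ with probability $1-p$ and is otherwise drawn from $\nu$. We observe the standardized sample means
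$$Z_i=\sqrt n\,\mu_i+\xi_i,$$
where the $\xi_i$ are independent $N(0,1)$ errors. Write $\phi$ and $\bar\Phi$ for the standard normal density and upper tail. The p-values are $P_i=2\bar\Phi(|Z_i|)$, and the set of signals is $S=\{i:\mu_i\ne0\}$.

A rule is a data-dependent set $\hat S$ of rejected hypotheses. Its risk is
$$R(\hat S)=\delta\,E|\hat S\setminus S|+E|S\setminus\hat S|.$$
Put $f=(1-p)/p$, and let
$$g(z)=\int\phi(z-\sqrt n\mu)\,d\nu(\mu)$$
be the density of $Z_i$ given $i\in S$. The minimal risk $R^*$ is attained by the Bayes oracle, which rejects $i$ when $g(Z_i)>\delta f\phi(Z_i)$.

The parameters $n,p,\delta$ and the level $\alpha\in(0,1)$ depend on $m$, and all limits are as $m\to\infty$. A rule is *asymptotically Bayes optimal under sparsity* (ABOS) if $R(\hat S)/R^*\to1$. The standing assumptions of [1] are:

**(A)** $n\to\infty$, $\delta f$ has a limit in $(0,\infty]$, and $2\log(\delta f)/n\to T^2$ for some $T\in[0,\infty)$.

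**(C)** For some $\epsilon>0$, $\nu$ has a positive bounded density $\rho$ within distance $\epsilon$ of $\pm T$. If $T=0$, the limits $\rho(0^-)$ and $\rho(0^+)$ exist and are positive.

Define
$$\ell=\sqrt{\log(n\delta^2f^2)},\qquad \tau=\ell/\sqrt n .$$
By (A), $\ell^2\ge\log n-O(1)$ and $\tau\to T$.

Let $P_{(1)}\le\dots\le P_{(m)}$ be the ordered p-values.

- The step-up rule $\mathrm{BH}_\alpha$ of Benjamini and Hochberg rejects the $k$ smallest p-values, where $k$ is the largest index with $P_{(k)}\le\alpha k/m$. It rejects none if there is no such index.
- The step-down rule $\mathrm{SD}_\alpha$ stops at the first $k$ with $P_{(k)}>\alpha k/m$ and rejects the p-values smaller than $P_{(k)}$. It rejects all if it never stops.

Thus $\mathrm{SD}_\alpha\subseteq\mathrm{BH}_\alpha$.

**Theorem 1.** *Assume (A), (C), $\liminf mp>0$, $\limsup\alpha<1$, and*
$$\textbf{(I)}\quad \alpha\delta=o(\tau),\qquad\qquad \textbf{(II)}\quad 2\log\frac1{\alpha p}\le(1+o(1))\,\ell^2 .$$
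*Then every rule with $\mathrm{SD}_\alpha\subseteq\hat S\subseteq\mathrm{BH}_\alpha$ is ABOS.*

### Relation to the original statement

The main theorem of [1], Theorem 2.5, states that $\mathrm{BH}_\alpha$ and $\mathrm{SD}_\alpha$ are ABOS. Its hypotheses include (A), (C), $\lim mp>0$, $\lim\alpha<1$, and
$$2\log(f/\alpha)\sim\ell^2,\qquad n\alpha^2\delta^2=o(\log(f/\alpha)).\tag{1}$$
When $p>(\log m)^{\gamma}/m$ for some $\gamma>1$, it also requires
$$n\le m^{O(1)},\qquad \log\log m=o\Big(\log\frac1{\alpha p}\Big).\tag{2}$$

Condition (1) implies (I). Since $1/(\alpha p)=(f/\alpha)/(1-p)$, it also implies (II) whenever
$$\log(1-p)=o(\ell^2).\tag{3}$$
This holds in the sparse framework $p\to0$ of [1], and indeed whenever $\limsup p<1$. So Theorem 1 contains the original theorem and does not need (2).

The assumption $p\to0$ is used in the proof in [1], but is not repeated in the statement of Theorem 2.5. Section 3 shows that the conclusion is false whenever (3) fails. Theorem 1 therefore covers every case in which the printed statement is true.

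### Earlier proofs and what is new

Bogdan, Chakrabarti, Frommlet and Ghosh [2] introduced ABOS and proved it for BH with Gaussian effects. The proof for general $\nu$ in [1] (see also [3]) has the following stages:

1. Compute the oracle's thresholds and risk, separately for $T=0$ and $T>0$.
2. Characterize the optimal fixed thresholds.
3. Analyse the Bayesian FDR, Genovese–Wasserman and Bonferroni thresholds.
4. Split into very sparse and denser cases. In the latter, locate the random step-down threshold using an exact boundary-crossing formula and Stirling's approximation.

Neuvial and Roquain [4] gave a more concise, finite-sample analysis of the step-up rule for concave p-value distributions. It compares the random threshold with the Bayesian FDR and Bonferroni thresholds, and does not cover the step-down rule.

Ghosh and Chakrabarti [5] recently avoided threshold approximation for a different step-down rule, with Gaussian effects and limiting oracle power in $(0,1)$. They use three crossing lemmas when $mp\to\infty$ and a separate argument for bounded $mp$. Their error term is $o(mp)$. That is not enough when $T=0$, because then $R^*=o(mp)$.

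The proof below needs none of stages 1–4 and quotes no result from multiple testing. It has two new ingredients:

- Lemma 2 bounds the chance of missing a single signal, at every sparsity level at once.
- Lemma 3 bounds $R^*$ from below without computing the oracle's thresholds.

Lemma 1 is known [2, 4], and its recursion goes back to Finner and Roters [6]. We prove it by the standard device of setting one p-value to zero. The use of concavity follows [4], and giving away a logarithmic factor in the threshold is an idea from [1].

Section 2 is the entire proof of Theorem 1. Sections 3 and 4 are complements.

## 2. Proof of Theorem 1

Let $G$ be the distribution function of $P_i$ given $i\in S$. The likelihood ratio
$$\Lambda(z)=\frac{g(z)}{\phi(z)}=\int e^{z\sqrt n\mu-n\mu^2/2}\,d\nu(\mu)$$
is convex. For $z\ge0$, the density of $G$ at $2\bar\Phi(z)$ is $(\Lambda(z)+\Lambda(-z))/2$, which is therefore nondecreasing in $z$. Hence $G$ is concave.

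**Lemma 1 (false rejections).**
$$E|\mathrm{BH}_\alpha\setminus S|\le\frac{\alpha\, mp}{1-\alpha}+\frac{\alpha}{(1-\alpha)^2}.$$

*Proof.* Lowering p-values can only enlarge $\mathrm{BH}_\alpha$. So condition on $S$, with $|S|=j$, and set the signal p-values to zero. Let $w_j$ be the resulting expected number of false rejections. Then $w_m=0$.

For $j<m$, fix $i\notin S$. Let $D$ be the number of rejections when $P_i$ is also set to zero. Then $D$ is independent of the uniform variable $P_i$, and $ED=j+1+w_{j+1}$. Rejection of $i$ requires $P_i\le\alpha D/m$. Summing over the at most $m$ choices of $i$ gives
$$w_j\le\alpha\,(j+1+w_{j+1}).$$
By iteration,
$$w_j\le\sum_{k\ge1}\alpha^k(j+k)=\frac{\alpha j}{1-\alpha}+\frac\alpha{(1-\alpha)^2}.$$
Now use $E|S|=mp$. ∎

**Lemma 2 (missed signals).** *For $m\ge2$ and every $t\in(0,1]$,*
$$E|S\setminus\mathrm{SD}_\alpha|\le mp\,\big(1-G(t)+3e^{-\lambda/4}\big),\qquad\text{where }\lambda=\alpha p\,G(t)/t .$$

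*Proof.* Put $y=e^{-\lambda/4}$. We may assume $y\le1/3$, since otherwise the bound is trivial. Condition on $1\in S$. The event $P_1>t$ has probability $1-G(t)$.

Suppose instead that $P_1\le t$ and that hypothesis 1 is not rejected. Then the procedure stops at some $k$ with $\alpha k/m<P_{(k)}\le P_1\le t$. For this $k$,
$$N_k:=\#\{i\ge2:P_i\le\alpha k/m\}\le k-1 .$$
For each fixed $k$ with $\alpha k/m<t$, the variable $N_k$ is binomial. By concavity of $G$,
$$EN_k\ge(m-1)\,p\,G(\alpha k/m)\ge k\lambda/2 .$$
Markov's inequality gives
$$\Pr(N_k\le k-1)\le2^{k-1}E\,2^{-N_k}\le2^{k-1}e^{-EN_k/2}\le2^{k-1}y^k .$$
The sum of these bounds over $k\ge1$ is $y/(1-2y)\le3y$. So each signal is missed with probability at most $1-G(t)+3y$. ∎

Let $b(x)=\int_{-x}^xg(z)\,dz$ be the probability that the fixed threshold $x$ misses a given signal. Put $r=b(\ell)$.

**Lemma 3 (the benchmark).** *Under (A) and (C):*

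*(a) $\liminf r/\tau>0$ and $\limsup r<1$;*

*(b) $b(x)\sim r$ whenever $x\sim\ell$;*

*(c) $R^*\ge(1-o(1))\,mp\,r$.*

*Proof.* (a) Let $\mu\sim\nu$ and $\xi\sim N(0,1)$ be independent. If $|\mu|\le\tau$, $|\xi|\le\ell$, and their signs are opposite, then $|\sqrt n\mu+\xi|\le\ell$. Hence
$$r\ge(\tfrac12-o(1))\,\nu[-\tau,\tau].$$
By (C), $\nu[-\tau,\tau]/\tau$ has a positive limit. Also by (C),
$$r=\Pr(|\mu+\xi/\sqrt n|\le\tau)\to\nu[-T,T]<1.$$

(b) Suppose $|z|/\sqrt n$ is within $\epsilon/2$ of $T$. Splitting the integral that defines $g$ at $|\mu-z/\sqrt n|=\epsilon/2$ gives
$$g(z)\le\frac{\sup\rho}{\sqrt n}+\phi(\epsilon\sqrt n/2)\le\frac K{\sqrt n}\tag{4}$$
for a constant $K$. If $x\sim\ell$, then eventually
$$|b(x)-r|\le2K|x-\ell|/\sqrt n=o(\tau)=o(r).$$

(c) Since $\delta f=e^{\ell^2/2}/\sqrt n$, eventually
$$\delta f\,\phi(\ell-1)=\frac{e^{\ell-1/2}}{\sqrt{2\pi n}}>\frac K{\sqrt n}.$$
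By (4), $\Lambda<\delta f$ at the two points $\pm(\ell-1)$. By convexity, the same holds between them. So the oracle misses every signal with $|Z_i|\le\ell-1$, and $R^*\ge mp\,b(\ell-1)\sim mp\,r$. ∎

**Proof of Theorem 1.** Since $\liminf mp>0$ and $\limsup\alpha<1$, Lemma 1, (I) and Lemma 3(a) give
$$\delta\,E|\mathrm{BH}_\alpha\setminus S|=O(\alpha\delta\,mp)=o(mp\,r).$$

For the missed signals, take
$$t=\alpha p/\ell^3,\qquad x=\max\big\{\ell,\sqrt{2\log(1/t)}\big\}.$$
By (II), $x\sim\ell$. Since $2\bar\Phi(x)\le e^{-x^2/2}\le t$, Lemma 3(b) gives
$$1-G(t)\le b(x)\sim r.$$
In particular $\liminf G(t)>0$, by Lemma 3(a). In Lemma 2 we now have $\lambda=\ell^3G(t)$, so
$$e^{-\lambda/4}=o(e^{-\ell^2/2})=o(n^{-1/2})=o(r).$$
Therefore
$$E|S\setminus\mathrm{SD}_\alpha|\le(1+o(1))\,mp\,r.\tag{5}$$
If $\mathrm{SD}_\alpha\subseteq\hat S\subseteq\mathrm{BH}_\alpha$, adding the two bounds and using Lemma 3(c) yields
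$$R^*\le R(\hat S)\le(1+o(1))\,mp\,r\le(1+o(1))\,R^*.\qquad∎$$

## 3. Condition (3) is necessary

**Proposition.** *Assume (A), (C) and (1). If (3) fails, no rule $\hat S\subseteq\mathrm{BH}_\alpha$ is ABOS.*

*Proof.* Pass to a subsequence on which $-\log(1-p)/\ell^2$ is bounded away from zero. Then $p\to1$. By (1), there is a constant $a>1$ with
$$\liminf\, 2\log(1/\alpha)/\ell^2>a^2.$$
Thus $2\bar\Phi(a\ell)>\alpha$ eventually. Since $\mathrm{BH}_\alpha$ rejects no p-value above $\alpha$, we get $R(\hat S)\ge mp\,b(a\ell)$. On the other hand, the rule $\{i:|Z_i|>\ell\}$ shows that
$$R^*\le mp\,(n^{-1/2}+r)\sim mp\,r.$$

Fix $1<a_1<a_2<a$ with $a_2T<T+\epsilon$. By (C), for some $c>0$ and all large $m$,
$$b(a\ell)-r\ge(1-o(1))\,\nu[a_1\tau,a_2\tau]\ge c\tau.$$
Finally, $r=O(\tau)$: this is trivial if $T>0$, and follows from (4) if $T=0$. Hence $\liminf R(\hat S)/R^*>1$ along the subsequence. ∎

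For example, take $\nu=N(0,1)$, $n=m$, $f=1/n$, $\delta=n$ and $\alpha=n^{-3/2}$. These choices meet the printed hypotheses of [1, Theorem 2.5] but violate (3). Here $p\to1$, so the example lies outside the sparse setting intended in [1].

## 4. Application to modified BIC

Following [1, Section 3], let $Y=X\beta+W$ with $W\sim N(0,\sigma^2I_n)$. The matrix $X$ consists of an intercept and $m$ regressors, and $X'X=nI$, so $m<n$. The coefficients $\beta_1,\dots,\beta_m$ are distributed like the $\mu_i$. In the analysis we may rescale so that $\sigma=1$. Then $Z_i=\sqrt n\hat\beta_i$ follows the model of Section 1.

Assume (C) with $T=0$, together with

**(B)** $p\to0$, $\liminf mp>0$, $\delta=O(1)$ and $\log\delta=o(\log p)$.

Then (A) holds with $T=0$, and $\ell^2\sim\log(n/p^2)\asymp\log n$. By Lemma 3(a) and (4), $r\asymp\sqrt{(\log n)/n}$.

Let $\mathrm{RSS}_M$ be the residual sum of squares of the model containing the intercept and the regressors in $M$. Adding regressor $i$ lowers it by $Z_i^2$. Put
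$$u_k=\log(nm^2/k^2)\in[\log n,\,3\log n].$$
The four criteria of [1] have penalties $\mathrm{pen}(M)=\sum_{k=1}^{|M|}h_k$, with the following increments, where $d$ is a constant.

| Criterion | $h_k$ |
|---|---|
| mBIC | $u_1+d$ |
| mBIC1 | $u_k-\log u_k+d$ |
| mBIC2 | $u_k+d$ |
| mBIC3 | $u_k+d+2(k-1)\log(1-1/k)$ |

The last term for mBIC3 lies in $[-2,0]$ and is read as $0$ when $k=1$.

With known variance, one minimizes $\mathrm{RSS}_M+\mathrm{pen}(M)$. With unknown variance, one minimizes $n\log\mathrm{RSS}_M+\mathrm{pen}(M)$ over $|M|\le L$. As in [1], the integer $L$ satisfies, for some $\eta>0$,
$$mp(\log n)^{1+\eta}\le L=o\Big(\frac n{(\log n)^2\log m}\Big).\tag{6}$$

**Theorem 2.** *Under these assumptions, with known or unknown variance:*

1. *mBIC1, mBIC2 and mBIC3 are ABOS.*
2. *mBIC is ABOS if $\log(mp)=o(\log n)$.*
3. *All four select $S$ with probability tending to one if $mp\sqrt{(\log n)/n}\to0$.*

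This contains Theorems 3.1–3.3 of [1]. Part 1 with unknown variance is conjectured there, and I know of no earlier proof. Szulc [7] proved consistency of mBIC and mBIC2 in a different setting, with a lower bound on the signal sizes. Placing a penalized selector between step-down and step-up rules is an idea of Abramovich, Benjamini, Donoho and Johnstone [8].

*Proof.* Let $\hat S$ be the selected model and $k=|\hat S|$. For large $n$, every $h_j$ lies in $(0,4\log n]$.

**Step 1: local optimality.** We show that, outside an event of probability $O(n^{-2})$:

- (i) $Z_i^2\ge h_k-8$ for all $i\in\hat S$;
- (ii) either $Z_i^2\le h_{k+1}+8$ for all $i\notin\hat S$, or $|\hat S|\ge|S|$.

With known variance, this follows at once by deleting or adding one regressor.

With unknown variance, put $\theta=1/\log n$ and consider the event
$$|S|\le L,\qquad\|W\|^2\le(1+\theta)n,\qquad\min_{|M|\le L}\mathrm{RSS}_M\ge(1-\theta)n .\tag{7}$$
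The first condition fails with probability at most $2^{-L}E\,2^{|S|}\le2^{-L}e^{mp}$, which is $O(n^{-2})$ by (6).

For the other two, we use the standard bound
$$\Pr(|\chi^2_q-q|\ge y)\le2e^{-y^2/(8q)},\qquad 0<y<q,$$
with $y=\theta n/2$. We have $\|W\|^2\sim\chi^2_n$. Given $\beta$, each $\mathrm{RSS}_M$ is a noncentral chi-square variable with $q=n-1-|M|\ge n-\theta n/2$ degrees of freedom, so it is stochastically at least $\chi^2_q$. By (6), there are at most $(m+1)^L=e^{o(\theta^2n)}$ models. A union bound gives failure probability at most $e^{-(1-o(1))\theta^2n/32}=O(n^{-2})$.

Now assume (7), and put $s^2=\mathrm{RSS}_{\hat S}/n\ge1-\theta$. Deleting $i\in\hat S$ cannot improve the criterion, so
$$h_k\le n\log\Big(1+\frac{Z_i^2}{ns^2}\Big)\le\frac{Z_i^2}{s^2}.$$
This proves (i).

If $k=L$, then $|\hat S|\ge|S|$. If $k<L$, adding $i\notin\hat S$ cannot improve the criterion, so
$$h_{k+1}\ge-n\log\Big(1-\frac{Z_i^2}{ns^2}\Big)\ge\frac{Z_i^2}{s^2}.\tag{8}$$
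Since $\mathrm{RSS}_{\hat S\cup S}\le\|W\|^2$, it follows that
$$ns^2=\mathrm{RSS}_{\hat S\cup S}+\sum_{i\in S\setminus\hat S}Z_i^2\le(1+\theta)n+4Ls^2\log n .$$
By (6), $L\log n=o(\theta n)$. Hence $s^2\le1+2\theta$, and (8) proves (ii).

The exceptional event contributes $O(mn^{-2})=o(mp\,r)$ to each expected error count. The inclusions below are asserted outside it.

**Step 2: false rejections.** We use $\bar\Phi(x)\asymp e^{-x^2/2}/x$ for $x\ge1$, and $e^{-u_k/2}=k/(m\sqrt n)$.

All four criteria satisfy $h_k\ge u_k-\log u_k-O(1)$. So (i) gives $P_i\le\alpha_+k/m$ for all $i\in\hat S$, where $\alpha_+=c_+n^{-1/2}$ and $c_+$ is a large constant. Thus $\hat S\subseteq\mathrm{BH}_{\alpha_+}$. By Lemma 1,
$$E|\hat S\setminus S|=O(mp/\sqrt n)=o(mp\,r).\tag{9}$$

**Step 3: missed signals.** The first alternative in (ii) implies $\hat S\supseteq S_0$, for the following rule $S_0$.

- For mBIC, take $S_0=\{i:Z_i^2>u_1+d+8\}$.
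- For the other criteria, take $S_0=\mathrm{SD}_{\alpha_-}$, where $\alpha_-=c_-(n\log n)^{-1/2}$ and $c_->0$ is a small constant. Indeed, $h_{k+1}\le u_{k+1}+O(1)$ gives $P_i>\alpha_-(k+1)/m$ for all $i\notin\hat S$. If $k<m$, then $\mathrm{SD}_{\alpha_-}$ stops by step $k+1$ and rejects no such $i$. If $k=m$, the inclusion is trivial.

The second alternative in (ii) implies $|S\setminus\hat S|\le|\hat S\setminus S|$. Together with (9), this gives
$$E|S\setminus\hat S|\le E|S\setminus S_0|+o(mp\,r).$$

The level $\alpha_-$ satisfies (II), which is the only condition on the level used to prove (5). So for mBIC1–3,
$$E|S\setminus S_0|\le(1+o(1))\,mp\,r.$$
For mBIC, $E|S\setminus S_0|=mp\,b(\sqrt{u_1+d+8})$. This is always $O(mp\,r)$, by (4). If $\log(mp)=o(\log n)$, then $u_1\sim\ell^2$, and it is asymptotic to $mp\,r$ by Lemma 3(b).

Parts 1 and 2 now follow from (9), $\delta=O(1)$ and Lemma 3(c). Part 3 follows from
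$$\Pr(\hat S\ne S)\le E|\hat S\setminus S|+E|S\setminus\hat S|=O(mp\,r).\qquad∎$$
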